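\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Attenuation in many-mode conducting channels with steep rough walls:\\ peak versus square-gradient scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the attenuation length of the modes of a plane waveguide (quantum wire) whose Gaussian rough walls have a small height $\sigma$ and an arbitrarily large slope $s$. We prove that the averaged transmission amplitude decays at the rate given by the Born expression, once the height spectrum is replaced by the variance $S$ of an electrostatic effective height of the wall. The square-gradient term predicted for this regime is absent. For steep walls $S$ is determined by the highest peaks alone: $S\simeq C_*\sigma^3/(2\ln s)^{3/2}$, where $C_*>3.27$ does not depend on the correlator. In this limit two identical walls scatter as if they were independent, and their parity selection rule is lost.
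\end{abstract}

\maketitle

Studies of quasi-1D guides with rough walls have led to two different predictions for roughness of small height $\sigma$ and short correlation length $R_c$. Classical perturbation theory \cite{BF} gives an inverse mean free path proportional to $\sigma^2R_c$. Flattening of the boundaries \cite{MT,IMR} produces an additional square-gradient term, proportional to $\sigma^4/R_c^3$. Izrailev, Makarov and Rend\'on proposed that this term holds at any slope and dominates at small $R_c$ \cite{IMR,IMR2}. The rigorous long-range theory of Ref.~\cite{ABG} covers gentle slopes only. At finite slope, homogenization theory replaces a rough layer by an effective flat boundary (see Ref.~\cite{BFG} and references there). G\'erard-Varet \cite{GV} proved a central limit theorem for the fluctuations around such a boundary, for viscous flow over a wall of bounded height and slope. Below we derive the attenuation length with errors that are uniform in the slope, and obtain its asymptotic law for steep walls. This law differs from both predictions above.

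We use the model of Ref.~\cite{IMR}. The field obeys $(\nabla^2+k^2)\psi=0$ and vanishes on the walls $z=\sigma\xi_1(x)$ and $z=d+\sigma\xi_2(x)$, $0<x<L$. The sample is attached to flat leads $0<z<d$, which carry $N$ modes with $k_n=\sqrt{k^2-(\pi n/d)^2}$. There are three configurations: (A) $\xi_1=0$, $\xi_2=\xi$; (B) $\xi_1=\xi_2=\xi$; (C) $-\xi_1=\xi_2=\xi$. We measure both walls inwards, $\zeta_1=\sigma\xi_1$ and $\zeta_2=-\sigma\xi_2$. The profile is a smoothed white noise $\omega$,
\begin{equation}
\xi(x)=R_c^{-1/2}\int g\Big(\frac{x-x'}{R_c}\Big)\omega(x')\,dx' .
\end{equation}
Here $g$ is a fixed smooth function supported in $[-\frac12,\frac12]$, with $\int g^2=1$ and $\int g\ne0$. The correlator of $\xi$ is ${\cal W}(x)$, its spectrum is $W(k_x)$, and the rms slope is $s=\sigma\sqrt{-{\cal W}''(0)}\propto\sigma/R_c$.

By Rice's formula, $\xi$ has on average $\mu(w)=(s/2\pi\sigma)e^{-w^2/2}$ upcrossings of the level $w$ per unit length. We define a level $u$ and a length $\ell$ by
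\begin{equation}\label{ell}
u\,e^{u^2/2}=s/2\pi,\qquad \ell=\sigma/u .
\end{equation}
Then $\ell\mu(u)=1$, so $\ell$ is the mean spacing of the peaks higher than $\sigma u$. Note that $R_c/\ell\propto e^{-u^2/2}$ is bounded, and that $u\simeq\sqrt{2\ln s}$ at large $s$. Throughout, $C$ and $c$ are positive constants that do not depend on $\sigma$, $R_c$ or $L$.

Our method is to compare the guide with two flat ones, without changing coordinates. Suppose that $|\zeta_{1,2}|\le\delta\ll d$. Then the guide lies between strips $\Omega_1\subset\Omega_0$ of widths $d_1=d-2\delta$ and $d_0=d+2\delta$, centered at $z=d/2$. Let $G_1$, $G$, $G_0$ be the Dirichlet Green's operators of $-\nabla^2$ in the three domains, extended by zero, and put $E=G_0-G$. The wave equation reads $\psi=k^2G\psi$. It is equivalent to an equation in the flat strip $\Omega_0$ for $U=k^2G_0\psi=\psi+k^2E\psi$,
\begin{equation}\label{exact}
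(\nabla^2+k^2)U=VU,\qquad V=k^4E(1+k^2E)^{-1}.
\end{equation}
By the maximum principle the kernels satisfy
\begin{equation}\label{mono}
0\le E\le G_0-G_1 .
\end{equation}
Thus the exact effective potential $V$ is of order $\delta$, whatever the slope.

The scattering is governed by a static property of each wall. For a wall $z=\zeta(x)$ of period $P$, let $v$ be the harmonic function above it that vanishes on it and behaves as $z-H$ at $z\to\infty$. The \emph{effective height} $H[\zeta]$ is known in hydrodynamics through the protrusion height of riblets \cite{BB}. Repeating the noise $\omega$ with period $P$, we set
\begin{equation}\label{Sdef}
S_{\alpha\beta}=\lim_{P\to\infty}P\,{\rm Cov}\big(H[\zeta_\alpha],H[\zeta_\beta]\big).
\end{equation}
We write $S$ for this limit for the pair $(\sigma\xi,\sigma\xi)$, and $S_\times$ for the pair $(\sigma\xi,-\sigma\xi)$.

\emph{Theorem 1.} The limits (\ref{Sdef}) exist, and $|S_{\alpha\beta}|\le C\ell^3$. Fix $k$ and $d$ such that $kd/\pi>1$ is not an integer and $k_{n_1}+k_{n_2}+k_{n_3}\ne k_{n_4}$ for all open modes; this excludes only isolated values of $kd$. Fix also $s_0,p,\tau>0$. As $\sigma/d\to0$, uniformly for $s_0\le s\le(d/\sigma)^p$ and $L\le\tau d^4/\ell^3$, the flux-normalized transmission matrix obeys
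\begin{equation}\label{main}
|\langle t_{nn'}\rangle|=\delta_{nn'}\,e^{-L/2L_n}+O\big((\ell/d)^c\big),\qquad
\frac1{L_n}=\sum_{n'=1}^N\frac1{L_{nn'}},
\end{equation}
where
\begin{equation}\label{Lnn}
\frac1{L_{nn'}}=2\,\frac{(\pi n/d)^2}{k_nd}\,\frac{(\pi n'/d)^2}{k_{n'}d}\,
\big[S_{11}+S_{22}+2(-1)^{n+n'}S_{12}\big].
\end{equation}

To describe steep walls we introduce the \emph{Poisson comb}. It is the union of the half-lines $\{x=x_j,\ z\le y_j\}$ whose tips $(x_j,y_j)$ form a Poisson process of density $e^{-y}dx\,dy$. For the comb repeated with period $P$, with $v$ bounded between the teeth, let $C_*=\lim_{P\to\infty}P\,{\rm Var}\,H$. This is a pure number.

\emph{Theorem 2.} At every slope $S\ge\sigma^2W(0)$. As $s\to\infty$,
\begin{equation}\label{steep}
S/\ell^3\to C_*,\qquad S_\times/\ell^3\to0,\qquad
3.27<\frac{3\pi}{\ln2}\,e^{\gamma-2}\le C_*<\infty,
\end{equation}
where $\gamma$ is Euler's constant.

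The two theorems give $c\ell^3\le S\le C\ell^3$ for all $s\ge s_0$.

In case (A) the bracket in Eq.~(\ref{Lnn}) equals $S$. The result is the Born expression for $kR_c\ll1$, with $\sigma^2W(0)$ replaced by $S$, and the Born rate is a lower bound. For steep walls
\begin{equation}\label{caseA}
\frac1{L_n}\simeq\frac{2C_*\sigma^3}{(2\ln s)^{3/2}}\,\frac{(\pi n/d)^2}{k_nd}\sum_{n'=1}^N\frac{(\pi n'/d)^2}{k_{n'}d}.
\end{equation}
This exceeds the Born rate by a factor of order $s/(\ln s)^{3/2}$. The square-gradient term of Ref.~\cite{IMR} is proportional to $s^3\sigma$. At fixed slope it would extinguish $\langle t_{nn}\rangle$ over a length proportional to $1/\sigma$, whereas by Eq.~(\ref{main}) the amplitude survives up to lengths proportional to $1/\sigma^3$. Hence that term is not the attenuation rate for $R_c\lesssim\sigma\ll d$.

In case (B) the bracket equals $2[S+(-1)^{n+n'}S_\times]$. The Born values $S=-S_\times=\sigma^2W(0)$ give the selection rule of Ref.~\cite{IMR}, which forbids intermode transitions with even $n-n'$. For steep walls $S_\times$ is negligible, both parities have the same strength, and $1/L_n$ is twice (\ref{caseA}). The reason is that the wave sees the maxima of $\xi$ on one side and its minima on the other, and these become independent.

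In case (C) the bracket equals $4S$ for even $n-n'$ and vanishes for odd $n-n'$. Mirror symmetry protects this rule at every slope.

We now prove the theorems, starting with the static problem. Consider upper semicontinuous walls with $|\zeta|\le\delta$, periodic or not. Each has a unique potential $v$ with $v-z$ bounded, and $|v-z|\le\delta$. Let two walls $\zeta,\tilde\zeta$ differ only for $|x-x_0|\le\delta$. Denote by $Q_\rho$ the square $|x-x_0|,|z|\le\rho$, and take a cutoff $\chi$ equal to $1$ on $Q_{2\delta}$ and supported in $Q_{3\delta}$. For functions $f,\tilde f$ vanishing on the respective walls, put
\[
J(f,\tilde f)=-\int\nabla\chi\cdot(f\nabla\tilde f-\tilde f\nabla f)\,dx\,dz,\qquad
\|f\|_\rho=\sup_{Q_\rho}\big(|f|+\rho^2|\nabla^2f|\big),
\]
with the supremum taken above the wall. Then, for $\rho\ge4\delta$,
\begin{equation}\label{two}
|J(f,\tilde f)|\le C\|f\|_{4\delta}\|\tilde f\|_{4\delta},\qquad
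\|f\|_{4\delta}\le C(\delta/\rho)\|f\|_\rho .
\end{equation}
The first bound follows from Caccioppoli's inequality $\int_{Q_{3\delta}}|\nabla f|^2\le C\|f\|_{4\delta}^2$. For the second, use the barrier $[(x-x_0)^2+5\rho(z+\delta)-2(z+\delta)^2]/\rho^2$. It is nonnegative on the wall, is at least $1$ on the top and sides of $Q_\rho$, and has Laplacian $-2/\rho^2$. Neither bound involves the slope.

\emph{Lemma 1.} The quantity $D=J(v,\tilde v)$ is independent of $\chi$, is antisymmetric in the two walls, and obeys $|D|\le C\delta^2$. It changes by $O(\delta^3/\rho)$ if the walls are altered for $|x-x_0|>\rho$. For periodic walls that differ in this way once per period, $J(v,\tilde v)=P(\tilde H-H)$.

\emph{Proof.} The independence of $\chi$ and the last identity are Green's formula. The estimates follow from (\ref{two}), since $\|v\|_{4\delta}\le C\delta$, and a distant alteration changes $v$ by a function that is harmonic in $Q_\rho$ and bounded by $2\delta$. $\square$

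Next we take $\ell$ as the unit of length and count heights from $\sigma u$, so that a rough wall becomes $\eta=u(\pm\xi-u)$. We use two classical facts about smooth stationary Gaussian processes of finite correlation range \cite{LLR}:

(a) $\Pr(\max_{[0,R_c]}\xi>w)\sim R_c\mu(w)$ as $w\to\infty$.

(b) If $X/R_c\to\infty$ and $X\mu(w_\pm)\to\tau_\pm$, the probability that $-w_-\le\xi\le w_+$ on $[0,X]$ tends to $e^{-\tau_+-\tau_-}$.

\emph{Lemma 2.} The maximum $\hat\eta$ of $\eta$ on a unit interval satisfies $\Pr(|\hat\eta|>y)\le Ce^{-cy}$, uniformly in $s$.

\emph{Proof.} For $w=u+y/u$ we have $\Pr(\hat\eta>y)\le\Pr(\xi(0)>w)+\ell\mu(w)\le2e^{-y}$. For $y\ge2u^2$ we have $\Pr(\hat\eta<-y)\le\Pr(\xi(0)<-y/2u)\le e^{-y/4}$, which suffices when $u$ is bounded. For large $u$ the interval contains at least $ce^{u^2/2}$ independent pieces of length $R_c$. By (a), each exceeds a level $w\ge0$ with probability at least $ce^{-w^2/2}$. Taking $w=u-y/u$ gives $\Pr(\hat\eta<-y)\le\exp(-ce^{y/2})$ for $0\le y\le u^2$. Monotonicity in $y$ covers $u^2\le y\le2u^2$. $\square$

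Divide the noise into independent cells of unit length. Each cell influences the wall on an interval of bounded length. Let $\eta^b=\max(-b,\min(\eta,b))$ be the wall clipped at a large height $b$. Let $D_i^\alpha$ be the quantity $D$ for the clipped wall $\alpha$, with $\zeta$ obtained by resampling the cell $i$ and $\tilde\zeta$ the original. With ${\cal F}_i$ generated by the cells up to $i$, define
\begin{equation}\label{mart}
m_i^\alpha=\langle D_i^\alpha\,|\,{\cal F}_i\rangle,\qquad S^b_{\alpha\beta}=\langle m_i^\alpha m_i^\beta\rangle .
\end{equation}
By Lemma 1, the $m_i^\alpha$ are martingale differences bounded by $Cb^2$.

\emph{Lemma 3.} The limit (\ref{Sdef}) exists. Uniformly in $s$, and also for the Poisson comb,
\begin{equation}\label{rate}
|S_{\alpha\beta}|\le C,\quad |S^b_{\alpha\beta}-S_{\alpha\beta}|\le Cb^{-5},\quad
\big|P\,{\rm Cov}(H[\zeta_\alpha],H[\zeta_\beta])-S_{\alpha\beta}\big|\le CP^{-1/4}.
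\end{equation}

\emph{Proof.} A regular comb with spacing $P$ and tips at $z=0$ has $v=(P/\pi)\,{\rm Re\,arccosh}\,e^{\pi(z-ix)/P}$, and so $H=-(P/\pi)\ln2$ \cite{BB}. Every periodic wall contains such a comb under its highest point $y_{\max}$. Hence
\begin{equation}\label{crude}
y_{\max}-P\le H\le y_{\max},\qquad v\le P+\max(z-y_{\max},0).
\end{equation}

Except with probability $CPe^{-cb}$, all cell maxima lie in $[-b/2,b/2]$. The region below $-b/2$ then consists of channels of width at most $2$, so $v\le CPe^{-cb}$ at $z=-b$. By the maximum principle, clipping changes $H$ by at most this amount. On the exceptional event we use (\ref{crude}) and Lemma 2. For $b^{20}\le P\le b^{40}$, clipping therefore changes $P\,{\rm Cov}$ by less than any power of $1/b$.

Now expand $PH[\eta^b]$ in martingale increments over the cells of one period. By Lemma 1 with $\rho=\sqrt P$, the increments equal $m_i+O(b^3/\sqrt P)$. The only exceptions are $O(\sqrt P)$ cells near the ends of the period, where they are $O(b^2)$. Orthogonality gives
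\[
P\,{\rm Cov}=S^b+O(b^5/\sqrt P)=S^b+O(b^{-5}).
\]
The choice $P=b^{40}$ shows that $|S^b-S^{b'}|\le Cb^{-5}$ for $b\le b'\le b^2$. Summing along $b,b^2,b^4,\dots$ proves convergence and (\ref{rate}). We used only the bounded range of dependence and the tails of Lemma 2, and the comb has both. $\square$

\emph{Proof of Theorem 2.} The mean $\bar\xi$ over a period has variance $W(0)/P$ and is independent of $\xi-\bar\xi$. Since $H[\sigma\xi]=\sigma\bar\xi+H[\sigma(\xi-\bar\xi)]$, we obtain $S\ge\sigma^2W(0)$.

For the steep limit, fix $P$ and split the period into $K$ equal intervals. Let $\eta^+$ be the staircase formed by the maxima of $\eta$ on these intervals. Each point of its boundary lies within $P/K$ of a vertical half-line belonging to the wall $\eta$. The harmonic measure in a slit disc of radius $P$, together with (\ref{crude}), gives $v\le CP/\sqrt K$ at such a point. Hence, for every wall,
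\begin{equation}\label{stair}
0\le H[\eta^+]-H[\eta]\le CP/\sqrt K .
\end{equation}
Also, $H[\eta^+]$ is a Lipschitz function of the $K$ maxima, because $H$ is monotone and commutes with vertical shifts.

As $s\to\infty$ we have $\ell\mu(u+y/u)\to e^{-y}$ and $R_c/\ell\to0$. Removing gaps of length $R_c$ makes the intervals independent and does not alter the limit in (b). So the $2K$ maxima belonging to $\xi$ and $-\xi$ converge to independent variables with distribution function $\exp[-(P/K)e^{-y}]$. These are the maxima of two independent Poisson combs. By (\ref{stair}), the two effective heights converge in law to those of the combs. Their second moments converge by (\ref{crude}) and Lemma 2. The uniform rate in (\ref{rate}) lets us exchange the limits $s\to\infty$ and $P\to\infty$. This proves the limits in (\ref{steep}) and shows that $C_*<\infty$.

To bound $C_*$ from below, we first estimate the mean height $h(P)=\langle H\rangle$ of the comb. Let $P$ be a multiple of $q=3\pi/(4\ln2)$. Keep only the highest tooth in each interval of length $q$. Its position is uniform, and its height $y$ has mean $\ln q+\gamma$. Insert insulating vertical partitions above these teeth and at the ends of the intervals. Both operations decrease the capacitance between the comb and a distant plane $z=Z$, which is $P/(Z-H)$ up to exponentially small terms. Letting $Z\to\infty$, we find that $H$ is at least the width-weighted mean of the effective heights of the columns. A column of width $l$ is half a period of a regular comb, so its effective height is $y-(2l/\pi)\ln2$. Since $\langle l^2+(q-l)^2\rangle=2q^2/3$,
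\[
h(P)\ge\ln q+\gamma-\frac{4\ln2}{3\pi}\,q=\ln q+\gamma-1\equiv h_1 .
\]

Now stretch all tips according to $y\mapsto y+\lambda(y-y_0)$. The result is a dilated and shifted copy of the comb with period $P/(1+\lambda)$. Its mean height is
\begin{equation}\label{stretch}
(1+\lambda)\Big[h\Big(\frac P{1+\lambda}\Big)+\ln(1+\lambda)\Big]-\lambda y_0 .
\end{equation}
Together with (\ref{stair}), this shows that $h$ is continuous. Take any $h_0<h_1$. The function $[h(P)-h_0]/P$ is positive at the multiples of $q$, and $h(P)\le\ln P+\gamma$. Start from an arbitrarily large multiple of $q$, and let $P$ be the first point where this function has dropped by half. For small $\lambda>0$ we then have $(1+\lambda)h(P/(1+\lambda))\ge h(P)+\lambda h_0$. With $y_0=h_0-1$, the expression (\ref{stretch}) is therefore at least $h(P)+2\lambda$.

If only the tips above $y_0$ are stretched, the comb is still higher. This partial stretch multiplies the probability measure by $\prod_{y_j>y_0}(1+\lambda)^{-1}e^{\lambda(y_j-y_0)/(1+\lambda)}$. The derivative of this factor at $\lambda=0$ is $\Xi=\sum_{y_j>y_0}(y_j-y_0-1)$, with $\langle\Xi\rangle=0$ and $\langle\Xi^2\rangle=Pe^{-y_0}$. Thus $\langle H\Xi\rangle\ge2$. The Cauchy--Schwarz inequality, as in the Cram\'er--Rao bound, gives $P\,{\rm Var}\,H\ge4e^{h_0-1}$. Letting $P\to\infty$ and $h_0\to h_1$, we get $C_*\ge4qe^{\gamma-2}$, which is the bound in (\ref{steep}). $\square$

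We turn to the waves and set $d=1$. From here on, $k_n$ and the transverse modes $\phi_n(z)$ refer to $\Omega_0$; this changes $L_n$ by a relative amount $O(\delta)$. The $2N$ free waves are $\psi_a^0=k_n^{-1/2}e^{\pm ik_nx}\phi_n(z)$, with $a=(n,\pm)$. Fix $\nu>0$ with $2\nu<\min(\pi/d_0,|k_{N+1}|)$. Consider the solutions of (\ref{exact}) with finite norm $|U|_\nu=\sup|U|/\cosh\nu(x-x_0)$. Let $U^0$ be the free wave that has the same projections $U_n$ and $\partial_xU_n$, $n\le N$, at $x=x_0$. Its amplitudes form a vector $Y(x_0)\in\mathbb C^{2N}$.

\emph{Lemma 4.} These solutions form a space of dimension $2N$. On it $dY/dx=B(x)Y$ with $\|B\|\le C\delta$, and $|\psi-U^0|_\nu\le C\delta|Y(x_0)|$. If two guides coincide for $|x-x_0|<\rho$, their matrices $B(x_0)$ differ by at most $Ce^{-\nu\rho}$.

\emph{Proof.} In the strip $\Omega_j$, $j=0,1$,
\[
G_j\cosh\nu(x-x_0)=\nu^{-2}\Big[\frac{\cos\nu(z-d/2)}{\cos(\nu d_j/2)}-1\Big]\cosh\nu(x-x_0).
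\]
By (\ref{mono}), $E$ and $V$ therefore have norm $O(\delta)$ for both weights $\nu$ and $2\nu$. Let ${\cal G}$ invert $\nabla^2+k^2$, using integration from $x_0$ on the open modes and the decaying kernel $-e^{-|k_n||x-x'|}/2|k_n|$ on the closed ones. It is bounded for both weights, since $\sum_{n>N}[|k_n|(|k_n|-2\nu)]^{-1}<\infty$. Equation (\ref{exact}) is equivalent to $U=U^0+{\cal G}VU$, which has a unique solution for each $U^0$. By variation of constants, $dY/dx$ at $x_0$ is a bounded linear function of the projections of $VU$ there. This proves the first two statements.

For two guides and $|f|_\nu\le1$, the function $(E-\tilde E)f$ is bounded by $C\cosh\nu(x-x_0)$. For $|x-x_0|<\rho$ it is harmonic inside the guide and zero elsewhere. Comparison with $Ce^{-\nu\rho}\cosh[2\nu(x-x_0)]\cos[2\nu(z-d/2)]$ gives $|(E-\tilde E)f|_{2\nu}\le Ce^{-\nu\rho}$. The resolvent identity transfers this bound to $V$, $U$ and $B(x_0)$. $\square$

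For the moment, let the leads coincide with $\Omega_0$. Then $B$ decays exponentially outside the sample, and $U-\psi\to0$ at infinity. If $\Phi(x,x')$ is the propagator of $dY/dx=BY$, the exact transfer matrix is $M=\Phi(\infty,-\infty)$. Flux conservation means $M^\dagger\Sigma M=\Sigma$, where $\Sigma={\rm diag}(1_N,-1_N)$. The inward normal derivatives of $\psi_a^0$ on the two sides of $\Omega_0$ are
\[
A_a^1(x)=\Big(\frac2{k_nd_0}\Big)^{1/2}\frac{\pi n}{d_0}\,e^{\pm ik_nx},\qquad A_a^2=(-1)^{n+1}A_a^1 .
\]
Put $\Gamma^\alpha_{aa'}(x)=\Sigma_{aa}\overline{A_a^\alpha}A_{a'}^\alpha/2i$.

\emph{Lemma 5.} Let the sample have length at most $2\Lambda$, where $\ln(1/\delta)\le\Lambda\le\delta^{-1/2}$. Then $M=1+O(\delta\Lambda)$. A change of the walls within $|x-x_0|\le\delta$ gives
\begin{equation}\label{resp}
M^{-1}\tilde M=1+\sum_\alpha D^\alpha\Gamma^\alpha(x_0)+O(\delta^{5/2}\Lambda).
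\end{equation}
Here $D^\alpha$ may be computed for any walls that agree with the actual ones for $|x-x_0|\le\sqrt\delta$.

\emph{Proof.} Lemma 4 gives the bound on $M$. It also shows that the solution $\psi_a$ that tends to $\psi_a^0$ at $x\to-\infty$ equals $\psi_a^0+O(\delta\Lambda)$ everywhere. Green's formula yields
\[
2i\,(M^\dagger\Sigma\tilde M-\Sigma)_{aa'}=\sum_\alpha J^\alpha(\overline{\psi_a},\tilde\psi_{a'}),
\]
where $J^\alpha$ is the form $J$ at the wall $\alpha$. Take $\rho=\sqrt\delta$. In $Q_\rho$ we have $\psi_a^0=A_a(x_0)z+O(\delta)$ and $v=z+O(\delta)$, so $\|\psi_a-A_a(x_0)v\|_\rho\le C\delta\Lambda$. By (\ref{two}), the norm $\|\cdot\|_{4\delta}$ of this difference is $O(\delta^{3/2}\Lambda)$. The same holds for $\tilde\psi_{a'}$. Hence $J^\alpha=\overline{A_a^\alpha}A_{a'}^\alpha D^\alpha+O(\delta^{5/2}\Lambda)$, and $M^\dagger\Sigma=\Sigma M^{-1}$ gives (\ref{resp}). $\square$

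\emph{Proof of Theorem 1.} The first statement is Lemma 3. For the rest we multiply transfer matrices of blocks, in the spirit of the weak-disorder limits of Ref.~\cite{BDR}. The new point is that the blocks are coupled through closed modes, and that their mean effect is much larger than their fluctuations.

Fix a small $\theta>0$, put $b=\ell^{-\theta}$ and $\delta=2b\ell$, and write $O(\ell^{\kappa-})$ for $O(\ell^{\kappa-C\theta})$. In the stated range $u^2=O(|\ln\ell|)$, and $L/R_c$ is at most a power of $1/\ell$. By Rice's formula, clipping $\eta$ at $\pm b$ alters the sample with a probability smaller than any power of $\ell$. Since $\|t\|\le1$, we may use the clipped walls, for which $|\zeta_\alpha|\le\delta$.

Divide the sample into blocks of length $\Lambda\in[b,2b]$. Choose $\Lambda$ so that the $2N$ entries of $\Theta={\rm diag}(e^{\pm ik_n\Lambda})$ are separated by at least a constant. This is possible because the offending values of $\Lambda$ have small density. Let $M_j$ be the transfer matrix of the first $j$ blocks. Define
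\[
e^{X_j}=M[j-1,j]\,M[j-1]^{-1},\qquad \|X_j\|\le C\delta\Lambda,
\]
where the two factors are transfer matrices of samples consisting of the indicated blocks only, with the origin at the left end of block $j$. The sequence $X_j$, $j\ge2$, is stationary, and $e^{X_j}$ conserves flux exactly. We claim that
\begin{equation}\label{glue}
\Theta^jM_j=\Theta e^{X_j}\big[1+O(e^{-c\Lambda})\big]\Theta^{j-1}M_{j-1}.
\end{equation}
Indeed, let $x_0$ be the middle of block $j-1$, and write
\[
M_jM_{j-1}^{-1}=\Phi_j(\infty,x_0)\big[\Phi_j(x_0,-\infty)\Phi_{j-1}(x_0,-\infty)^{-1}\big]\Phi_{j-1}(\infty,x_0)^{-1}.
\]
For $x<x_0$ the two matrices $B$ differ by at most $Ce^{-\nu(\Lambda/2+|x-x_0|)}$, while $\|\Phi(x,x_0)\|\le e^{C\delta|x-x_0|}$. By Duhamel's formula the bracket is $1+O(e^{-c\Lambda})$. For the same reason, the outer factors change by $O(e^{-c\Lambda})$ when the blocks before $j-1$ are removed. Applying this factorization also to the short samples proves (\ref{glue}).

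Next we resample a noise cell at $x_i$ and apply Lemma 5. If $x_i$ lies in block $j$, then $X_j$ changes by the sum in (\ref{resp}), up to $O(\delta^{5/2}\Lambda)$. If it lies in block $j-1$, this sum cancels between the two factors of $e^{X_j}$. For the $O(\sqrt\delta/\ell)$ cells near the ends of the blocks we use only the bound $O(\delta^2)$. The martingale expansion of $\tilde X_j=X_j-\langle X_j\rangle$ is therefore
\begin{equation}\label{fluct}
\tilde X_j=\sum_{x_i\in\,{\rm block}\ j}\ \sum_\alpha m_i^\alpha\Gamma^\alpha(x_i)+R_j,\qquad
\langle\|R_j\|^2\rangle\le\frac C\ell\big(\delta^5\Lambda^3+\delta^{9/2}\big)=O(\ell^{7/2-}).
\end{equation}
In the present units $\langle m_i^\alpha m_i^\beta\rangle=\ell S_{\alpha\beta}+O(\ell^4b^{-5})$. The sums in (\ref{fluct}) for different blocks are uncorrelated. Azuma's inequality gives $\langle\|\tilde X_j\|^3\rangle=O(\ell^{9/2-})$.

The mean $\langle X_j\rangle$ need not be computed. The matrix $\Theta e^{\langle X_j\rangle}$ conserves flux and is $O(\delta\Lambda)$-close to $\Theta$. Its eigenvectors are close to the basis vectors and carry nonzero flux. So its eigenvalues are unimodular, and its eigenvectors are flux-orthogonal. Thus it equals $F\hat\Theta F^{-1}$, where $\hat\Theta$ is diagonal and unitary and $F=1+O(\delta\Lambda)$ conserves flux.

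Write $F^{-1}\Theta e^{X_j}F=\hat\Theta e^{Z_j}$. The analytic function $\ln(e^{-\langle X\rangle}e^{\langle X\rangle+\tilde X})$ vanishes at $\tilde X=0$ and equals $\tilde X$ at $\langle X\rangle=0$. Hence $Z_j=\tilde X_j+O(\delta\Lambda\|\tilde X_j\|)$, and the part of $Z_j$ that is nonlinear in $\tilde X_j$ is $O(\delta\Lambda\|\tilde X_j\|^2)$. For small enough $\theta$, Eq.~(\ref{fluct}) now gives
\begin{gather}
\langle Z_j\rangle=O(\ell^{4-}),\qquad \langle Z_j\otimes Z_{j'}\rangle=O(\ell^{13/4-})\quad(j\ne j'),\label{mom1}\\
\langle Z_j\otimes Z_j\rangle=\sum_{\alpha\beta}S_{\alpha\beta}\int_0^\Lambda\Gamma^\alpha(x)\otimes\Gamma^\beta(x)\,dx+O(\ell^3).\label{mom2}
\end{gather}
In particular $\langle|(Z_j)_{aa'}|^2\rangle=\Lambda/2L_{nn'}+O(\ell^3)$. This identifies $1/2L_{nn'}$ as the probability per unit length of the forward transition between modes $n$ and $n'$, and equally of the backward one.

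Split ${\sf M}=F^{-1}\Theta^jM_jF$ into $N\times N$ blocks. The transmission and reflection matrices for incidence from the right are $t_j={\sf M}_{22}^{-1}$ and $r_j={\sf M}_{12}{\sf M}_{22}^{-1}$, and both have norm at most $1$. Up to $O(e^{-c\Lambda})$,
\[
t_j=t_{j-1}\big[(e^{Z})_{22}+(e^{Z})_{21}r\big]^{-1}\hat\Theta_{22}^{-1},\qquad Z=Z_j,\quad r=r_{j-1},
\]
and $r_j$ obeys a similar smooth recursion. Flux conservation gives $Z_{22}^\dagger=-Z_{22}$ and $Z_{12}=Z_{21}^\dagger$. The inverse matrix therefore expands as
\begin{equation}\label{expand}
1-Z_{22}-Z_{21}r-\tfrac12\big(Z_{22}Z_{22}^\dagger+Z_{21}Z_{21}^\dagger\big)+(\text{quadratic terms containing }r)+O(\|Z\|^3).
\end{equation}

To average, note that $Z_j$ is independent of everything up to step $j-3$. Express $(t_{j-1},r_{j-1})$ through $(t_{j-5},r_{j-5})$, to first order in $Z_{j-1},\dots,Z_{j-4}$. All remainders are cubic and contribute $O(\ell^{9/2-})$. By (\ref{mom1}), the linear terms of (\ref{expand}) contribute $O(\ell^{13/4-})$. In the quadratic terms, $Z\otimes Z$ may be replaced by its mean (\ref{mom2}).

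The quadratic terms containing $r$ pair $Z_{21}$ with $Z_{21}$, $Z_{22}$ or $Z_{11}$. Their integrands in (\ref{mom2}) oscillate with the wave numbers $k_{n_1}+k_{n_2}+k_{n_3}\pm k_{n_4}\neq0$, so these terms are $O(\ell^3)$. The same is true of the off-diagonal entries of the remaining quadratic term, which oscillate with $k_n-k_{n'}$. Its diagonal entries give
\[
\langle t_j\rangle=\langle t_{j-1}\rangle\big[1-{\rm diag}(\Lambda/2L_n)\big]\hat\Theta_{22}^{-1}+O(\ell^3).
\]
The first few steps give a deterministic diagonal unitary matrix, up to $O(\delta\Lambda)$. The recursion does not amplify errors, so after $L/\Lambda\le\tau\ell^{-3}/\Lambda$ steps we obtain (\ref{main}) with error $O(\ell^\theta)$.

It remains to undo the conjugation by $F$, to add the last incomplete block, and to narrow the leads from $d_0$ to $d$. A mode of a lead of width $d$ is a solution of (\ref{exact}) whose vector $Y$ equals a basis vector times a deterministic phase, up to $O(\delta)$. By Lemma 4, changing a lead affects $B$ inside the sample only near the junction. As in (\ref{glue}), each of the three changes multiplies the transfer matrix, on the left or right, by a deterministic diagonal unitary matrix up to $O(\delta\Lambda)$. Such a factor describes a junction with reflection $O(\delta\Lambda)$ and changes $|\langle t_{nn'}\rangle|$ by $O(\delta\Lambda)$. $\square$

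In conclusion, we have obtained the attenuation length of a many-mode channel with walls of small height, from moderate to arbitrarily steep slopes and with backscattering included. The slope enters only through the fluctuations of the effective height. For steep Gaussian walls these come from a sparse set of peaks, which gives the universal law (\ref{caseA}) and removes the selection rule for identical walls. The constant $C_*$ is defined by a problem without parameters, but we have not found it in closed form, and we have no rate of convergence in (\ref{steep}). Our results assume Dirichlet walls, a correlator of finite range and a fixed number of modes. They do not address the resonances found for step-like walls of finite height \cite{Dop}.

\end{document}
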